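\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Addition of boundary conditions and the $n$-th eigenvalue of high dimensional Sturm-Liouville and Robin problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discontinuities of the $n$-th eigenvalue of a $d$-dimensional Sturm-Liouville problem, as a function of the boundary condition, were determined by Hu, Liu, Wu and Zhu \cite{HLWZ}. Here we prove a global law which links the spectra of different boundary conditions. For a non-negative potential, the counting function, corrected by the total phase of the boundary condition, is superadditive when frequencies are added and separated boundary conditions are multiplied in the unitary group. A law with three terms holds for all self-adjoint boundary conditions. The argument also applies to partial differential equations, where Robin angles add pointwise on the boundary. In particular, on every open subset of a Euclidean space the Neumann and Dirichlet min-max values satisfy
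\[
\sqrt{\lambda^N_{j+n}}\leq\sqrt{\lambda^N_{j}}+\sqrt{\lambda^D_{n}},\qquad j,n\geq1 .
\]
The case $j=1$ is Friedlander's inequality, and an interval gives equality for all $j$ and $n$. We also obtain a bound for all gaps in the Neumann and Robin spectra, and a form of Friedlander's inequality for an arbitrary bounded Robin coefficient.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the $d$-dimensional Sturm-Liouville equation
\begin{equation}\label{ode}
-y''+Qy=\lambda y\quad\text{on }[0,\ell],
\end{equation}
together with its counterpart on a non-empty open set $\Omega\subset\mathbb R^m$,
\begin{equation}\label{pde}
-\Delta y+Qy=\lambda y\quad\text{in }\Omega .
\end{equation}
The following assumptions are in force throughout.

\medskip
\noindent{\bf Hypothesis 1}:
\begin{itemize}
\item[(i)] $Q$ is bounded and measurable; its values are Hermitian $d\times d$ matrices in (\ref{ode}) and real numbers in (\ref{pde}),
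\item[(ii)] $Q\geq0$ almost everywhere.
\end{itemize}

For (\ref{ode}) put $\gamma y=(y(0),y(\ell))$ and $\partial_\nu y=(-y'(0),y'(\ell))$, regarded as columns in $\mathbb C^{2d}$. Once a frequency $k>0$ is chosen, the self-adjoint boundary conditions are
\begin{equation}\label{bc-ode}
(U-I)\,\partial_\nu y+ik(U+I)\,\gamma y=0,\qquad U\in {\rm U}(2d).
\end{equation}
For (\ref{pde}) on a bounded Lipschitz domain with outer normal $\nu$, the choice $U=e^{2i\varphi}$, with a function $\varphi:\partial\Omega\to[0,\pi)$, gives the Robin condition
\begin{equation}\label{bc-pde}
\sin\varphi\;\partial_\nu y+k\cos\varphi\; y=0 .
\end{equation}
The angles $0$ and $\pi/2$ correspond to the Dirichlet and Neumann conditions, whose eigenvalues we write as $\lambda_n^D$ and $\lambda_n^N$. Eigenvalues are always listed with multiplicity as $\lambda_1\leq\lambda_2\leq\cdots$. We denote by $N(k,U)$, or $N(k,\varphi)$, the number of eigenvalues not exceeding $k^2$ under the condition (\ref{bc-ode}), or (\ref{bc-pde}).

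The local dependence of $\lambda_n$ on the boundary condition is understood. Kong, Wu and Zettl \cite{KWZ} found its discontinuities for $d=1$, and Hu, Liu, Wu and Zhu \cite{HLWZ} did so for all $d$. The proof in \cite{KWZ} rests on inequalities among the eigenvalues of different boundary conditions \cite{EKWZ}, and it is pointed out in \cite{HLWZ} that this route is not available for $d\geq2$. This raises a global question: {\it which inequalities tie together the spectra of different boundary conditions, whatever the dimension?}

For two self-adjoint extensions of a symmetric operator with finite deficiency indices, Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS} proved interlacing inequalities with a shift given by the Duistermaat index. For partial differential equations the basic result is the inequality
\begin{equation}\label{friedlander}
\lambda^N_{n+1}\leq\lambda^D_n\qquad(Q=0),
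\end{equation}
which originates in work of Payne \cite{Payne} and was proved by Friedlander \cite{Friedlander}. Filonov \cite{Filonov} gave a short proof, with strict inequality for $m\geq2$, by adjoining a plane wave to the Dirichlet eigenfunctions. His method was extended by Gesztesy and Mitrea \cite{GM} to Robin conditions satisfying a non-positivity assumption, and by Lotoreichik and Rohleder \cite{LR} to certain mixed conditions.

Much of the work on (\ref{friedlander}) seeks a larger shift of the index. Levine and Weinberger \cite{LW} obtained the shift $m$ for convex domains; see \cite{Filonov26,Rohleder} for recent progress. Universal inequalities among Neumann eigenvalues alone are known for convex domains \cite{Funano}. There are none for general domains, since Colin de Verdi\`ere \cite{CdV} showed that any finite strictly increasing sequence starting at $0$ begins some Neumann spectrum.

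In this paper we compare three problems instead of two, and show that frequencies and boundary conditions can be added. Let $2\pi\vartheta(U)$ be the sum of the arguments, taken in $[0,2\pi)$, of the eigenvalues of $U$, and put
\begin{equation}\label{corrected}
\cN(k,U)=N(k,U)-\vartheta(U).
\end{equation}
For separated boundary conditions $U=\diag(U_0,U_1)$ and $V=\diag(V_0,V_1)$, let $U\circ V=\diag(U_0V_0,V_1U_1)$. We prove in Theorem \ref{thm-ode} that
\begin{equation}\label{main1}
\cN(a+b,U\circ V)\geq\cN(a,U)+\cN(b,V),\qquad a,b>0 .
\end{equation}
No commutativity is assumed, and singular boundary conditions in the sense of \cite{HLWZ} are included. Theorem \ref{thm-coupled} gives a law with three terms on the whole of ${\rm U}(2d)$.

On a bounded Lipschitz domain the corresponding statement is
\begin{equation}\label{main2}
N(a+b,\varphi+\psi)\geq N(a,\varphi)+N(b,\psi),
\end{equation}
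for all measurable angles with $\sup(\varphi+\psi)<\pi$; see Theorem \ref{thm-robin}. The case $\varphi=\pi/2$, $\psi=0$ needs no assumption on $\Omega$, and reads
\begin{equation}\label{main3}
\sqrt{\lambda^N_{j+n}}\leq\sqrt{\lambda^N_{j}}+\sqrt{\lambda^D_{n}},\qquad j,n\geq1;
\end{equation}
see Theorem \ref{thm-open}. Thus (\ref{friedlander}) is the first member, $j=1$, of a family of inequalities. Friedlander's theorem says that at least $n$ further Neumann frequencies lie within distance $(\lambda_n^D)^{1/2}$ above the lowest one. By (\ref{main3}), the same is true above {\it every} Neumann frequency.

The proofs proceed in three steps.
\begin{itemize}
\item[1.] Trial functions $v$ and $w$ at the frequencies $a$ and $b$ are combined into $u=e^{ibt}v+e^{-iat}w$, where $t$ is a Cartesian coordinate. The three energy densities differ by a sum of squares and an exact derivative, see Proposition \ref{identity}.
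\item[2.] The derivative produces a Hermitian form on the boundary. Its Schur complement is the product of the two boundary conditions, see Lemmas \ref{schur} and \ref{angles}.
\item[3.] The number of negative directions of this form is the defect of additivity of $\vartheta$, see Lemma \ref{cocycle}.
\end{itemize}
For constant $v$ and $a\to0$, the function $u$ is Filonov's trial function. Modulated Dirichlet eigenfunctions were also used by Chen, Zheng and Yang \cite{CZY} to estimate gaps between Dirichlet eigenvalues. For $d=1$ and $U=V=I$, (\ref{main1}) contains the ratio bound $\lambda^D_{rn}\leq r^2\lambda^D_n$ of Ashbaugh and Benguria \cite{AB}. Our concern is with boundary conditions that differ from one another.

The results have the following limits. We treat the Schr\"odinger form (\ref{ode}), not the variable leading coefficient and weight allowed in \cite{HLWZ}. The inequalities are exact for intervals, but for $m\geq2$ we do not determine the best function of $\lambda_j^N$ and $\lambda_n^D$ in (\ref{main3}). Nor do we settle the conjecture that $\lambda^N_{n+m}\leq\lambda_n^D$ for non-convex domains.

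The paper is arranged as follows. Section \ref{sec-space} contains the algebra of boundary conditions, and Section \ref{sec-basic} the variational facts that we need. The free scalar equation, which supplies the cases of equality, is analyzed in Section \ref{sec-one}. The main identity is proved in Section \ref{sec-identity}. It is applied to (\ref{ode}) in Section \ref{sec-ode} and to (\ref{pde}) in Section \ref{sec-pde}. The last section derives further comparisons of eigenvalues.

\section{Space of boundary conditions}\label{sec-space}

In this section, we describe the product of boundary conditions in terms of Hermitian forms. We write $\ind S$ for the number of negative eigenvalues of a Hermitian matrix $S$.

A self-adjoint boundary condition for (\ref{ode}) is a $2d$-dimensional space of pairs $(\gamma y,\partial_\nu y)$ on which $\Im((\gamma y)^*\partial_\nu y)=0$, that is, on which $|\partial_\nu y+ik\gamma y|=|\partial_\nu y-ik\gamma y|$. It is therefore given by
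\[
U(\partial_\nu y+ik\gamma y)=\partial_\nu y-ik\gamma y
\]
for a unique unitary $U$, and this is (\ref{bc-ode}). This is the usual identification of the complex Lagrangian Grassmannian with ${\rm U}(2d)$ \cite{Arnold}. The singular set of \cite{HLWZ} is the set where the coefficient $U-I$ of $\partial_\nu y$ is not invertible.

Every unitary matrix can be written uniquely as $U=e^{2i\Phi}$, where $\Phi$ is Hermitian with spectrum in $[0,\pi)$. Then
\[
\vartheta(U)=\frac1\pi\operatorname{tr}\Phi,\qquad e^{2\pi i\vartheta(U)}=\det U .
\]
The function $\vartheta$ is invariant under conjugation, and is continuous where $U-I$ is invertible. For every $U$ we have $\vartheta(e^{i\varepsilon}U)\to\vartheta(U)$ as $\varepsilon\to0^+$. If $U-I$ is invertible, we put
\begin{equation}\label{cayley}
C(U)=\cot\Phi=iI+2i(U-I)^{-1}.
\end{equation}
Every Hermitian matrix $X$ arises in this way, from $U=(X+i)(X-i)^{-1}$.

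\begin{lemma}\label{cocycle}
Let $U,V\in{\rm U}(d)$, with $U-I$ and $V-I$ invertible, and let $X=C(U)$, $Y=C(V)$. Then $UV-I$ is invertible if and only if $X+Y$ is. In that case
\begin{gather}
C(UV)=iI+(Y-i)(X+Y)^{-1}(X-i),\label{prod}\\
\ind(X+Y)=\vartheta(U)+\vartheta(V)-\vartheta(UV).\label{index}
\end{gather}
\end{lemma}

\begin{proof}
We have
\begin{align*}
UV-I&=(X-i)^{-1}\big[(X+i)(Y+i)-(X-i)(Y-i)\big](Y-i)^{-1}\\
&=2i\,(X-i)^{-1}(X+Y)(Y-i)^{-1}.
\end{align*}
Together with (\ref{cayley}), this gives the first assertion and (\ref{prod}).

The right side of (\ref{index}) is an integer, because the determinant is multiplicative. It is continuous on the set of pairs $(X,Y)$ with $X+Y$ invertible. The part of this set where $\ind(X+Y)=r$ is connected, since $X$ is arbitrary and $X+Y$ runs through one congruence orbit of the connected group ${\rm GL}(d,\mathbb C)$. So it suffices to take $X=Y=\diag(-I_r,I_{d-r})$. Then $U=V=\diag(-iI_r,iI_{d-r})$ and $UV=-I$, and the right side of (\ref{index}) equals
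\[
2\cdot\frac{3r+(d-r)}4-\frac d2=r .\qedhere
\]
\end{proof}

The integer (\ref{index}) is a version of the Maslov triple index; compare \cite{BCLS}. The next lemma explains why the order of the factors in $U\circ V$ differs at the two endpoints.

\begin{lemma}\label{schur}
In the situation of Lemma \ref{cocycle}, let $X+Y$ be invertible. Put $Z_{-1}=C(UV)$ and $Z_{1}=C(VU)$. For $\sigma=\pm1$ and $\xi,\eta\in\mathbb C^d$,
\begin{equation}\label{schur-eq}
\xi^*X\xi+\eta^*Y\eta-(\xi+\eta)^*Z_\sigma(\xi+\eta)-2\sigma\Im(\xi^*\eta)=\zeta^*(X+Y)\zeta,
\end{equation}
where $\zeta=\xi-(X+Y)^{-1}(Y-i\sigma)(\xi+\eta)$.
\end{lemma}

\begin{proof}
Put $s=\xi+\eta$. Since $\Im(\xi^*\eta)=\Im(\xi^*s)$, the left side of (\ref{schur-eq}) is
\[
\xi^*(X+Y)\xi-2\Re\big(\xi^*(Y-i\sigma)s\big)+s^*(Y-Z_\sigma)s .
\]
After completing the square, it remains to check that
\[
Z_\sigma=Y-(Y+i\sigma)(X+Y)^{-1}(Y-i\sigma).
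\]
Substituting $Y+i\sigma=(X+Y)-(X-i\sigma)$, we see that the right side is
\[
i\sigma I+(X-i\sigma)(X+Y)^{-1}(Y-i\sigma).
\]
By (\ref{prod}), this is $C(VU)$ for $\sigma=1$, and $C(UV)^*=C(UV)$ for $\sigma=-1$.
\end{proof}

On a domain, $\sigma$ will be a component of the normal vector, so we also need the values $|\sigma|<1$. We use the convention that $\cot\varphi\,|\xi|^2=0$ when $\varphi=0$ and $\xi=0$.

\begin{lemma}\label{angles}
Let $\varphi,\psi\geq0$, $\varphi+\psi<\pi$ and $-1\leq\sigma\leq1$. Let $\xi,\eta\in\mathbb C$, with $\xi=0$ if $\varphi=0$ and $\eta=0$ if $\psi=0$. Then
\begin{equation}\label{angles-eq}
\cot(\varphi+\psi)\,|\xi+\eta|^2\leq\cot\varphi\,|\xi|^2+\cot\psi\,|\eta|^2-2\sigma\Im(\bar\xi\eta).
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi=0$ or $\psi=0$, the two sides agree. Otherwise put $X=\cot\varphi$, $Y=\cot\psi$ and $Z=\cot(\varphi+\psi)$. Then $X>Z$ and $Y>Z$, and the addition formula for the cotangent says that $(X-Z)(Y-Z)=1+Z^2$. The right side of (\ref{angles-eq}) minus the left side is
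\begin{align*}
&(X-Z)|\xi|^2+(Y-Z)|\eta|^2-2Z\Re(\bar\xi\eta)-2\sigma\Im(\bar\xi\eta)\\
&\qquad\geq2\big(\sqrt{1+Z^2}-\sqrt{\sigma^2+Z^2}\,\big)|\xi||\eta|\geq0 .\qedhere
\end{align*}
\end{proof}

\section{Basic properties of eigenvalues}\label{sec-basic}

We treat (\ref{ode}) and (\ref{pde}) together, with $\Omega=(0,\ell)$ in the first case. All function spaces are complex. For $k>0$ define the energy density
\begin{equation}\label{density}
L_k(y)=\frac1k\big(|\nabla y|^2+y^*Qy\big)-k|y|^2 .
\end{equation}
By Hypothesis 1, $\int_\Omega L_k(y)$ is strictly decreasing in $k$ for each non-zero $y\in H^1$.

For the boundary condition (\ref{bc-ode}) with $U=e^{2i\Phi}$, let
\begin{gather*}
D_U=\{y\in H^1((0,\ell),\mathbb C^d):\gamma y\perp\ker\Phi\},\\
q_{k,U}(y)=\int_0^\ell L_k(y)\,dt+(\gamma y)^*(\cot\Phi)\,\gamma y ,
\end{gather*}
where $\cot\Phi$ is taken on $(\ker\Phi)^\perp$.

For a bounded Lipschitz domain $\Omega$, an {\it angle} is a measurable function $\varphi:\partial\Omega\to[0,\pi)$ with $\sup\varphi<\pi$. Let $D_\varphi$ consist of all $y\in H^1(\Omega)$ whose trace vanishes almost everywhere on $\{\varphi=0\}$ and for which $\cot\varphi\,|y|^2$ is integrable on $\partial\Omega$. Put
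\[
q_{k,\varphi}(y)=\int_\Omega L_k(y)\,dx+\int_{\partial\Omega}\cot\varphi\,|y|^2\,dS .
\]

In both cases the embedding $H^1\subset L^2$ and the trace map $H^1\to L^2(\partial\Omega)$ are compact, and for every $\delta>0$
\begin{equation}\label{trace}
\|y\|^2_{L^2(\partial\Omega)}\leq\delta\|\nabla y\|^2+C_\delta\|y\|^2 .
\end{equation}
The form $kq(y)+k^2\|y\|^2$, where $q$ is either of the forms above, is closed and bounded from below. It defines the self-adjoint operator with the boundary condition (\ref{bc-ode}) or (\ref{bc-pde}), and this operator has compact resolvent. Besides $N$, we use the number $N^<$ of its eigenvalues that are strictly less than $k^2$. The min-max principle gives the following description.

\begin{lemma}\label{minmax}
$N$ is the largest dimension of a subspace of the form domain on which $q\leq0$, and $N^<$ is the largest dimension of a subspace on which $q$ is negative definite.
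\end{lemma}

The next lemma allows us to move off the singular set in a direction in which no eigenvalue escapes to $-\infty$.

\begin{lemma}\label{right}
Fix $k$, and fix $U$ or $\varphi$. For all sufficiently small $\varepsilon>0$,
\[
N^<(k+\varepsilon,e^{i\varepsilon}U)=N(k,U),\qquad N^<(k+\varepsilon,\varphi)=N(k,\varphi).
\]
\end{lemma}

\begin{proof}
Write $q$ for the original form, $q_\varepsilon$ for the perturbed one, and $n$ for the right side. Let $E$ be the span of the first $n$ eigenfunctions of the original problem. In the first case take $\varepsilon$ so small that the spectrum of $\Phi+\varepsilon/2$ stays below a fixed number less than $\pi$. Then $\cot(\Phi+\varepsilon/2)\leq\cot\Phi$ on $(\ker\Phi)^\perp$. Hence in both cases $q_\varepsilon(y)<q(y)\leq0$ for $0\neq y\in E$, and the left side is at least $n$.

Suppose that it exceeds $n$ along a sequence $\varepsilon\to0^+$. Then there are $y_\varepsilon\perp E$ with $\|y_\varepsilon\|=1$ and $q_\varepsilon(y_\varepsilon)<0$. The boundary coefficients are uniformly bounded from below, so (\ref{trace}) shows that $y_\varepsilon$ is bounded in $H^1$. Along a subsequence, $y_\varepsilon\to y$ weakly in $H^1$ and strongly in $L^2$, and the traces converge in $L^2(\partial\Omega)$ and almost everywhere.

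In the first case the component of $\gamma y_\varepsilon$ in $\ker\Phi$ carries the coefficient $\cot(\varepsilon/2)\to+\infty$, so it tends to zero. On $(\ker\Phi)^\perp$ the boundary matrices converge. In the second case we apply Fatou's lemma to the positive part of $\cot\varphi$, and $L^2$ convergence to its bounded negative part. Either way, $y$ lies in the domain of $q$ and $q(y)\leq0$. Since $y\perp E$ and $\|y\|=1$, this contradicts $\lambda_{n+1}>k^2$.
\end{proof}

\section{Analysis of the $1$-dimensional free equation}\label{sec-one}

Let $d=1$, $Q=0$ and $U=\diag(e^{2i\varphi_0},e^{2i\varphi_1})$, with $\varphi_0,\varphi_1\in[0,\pi)$. The solution $\sin(kt+\varphi_0)$ satisfies the condition at $0$. It satisfies the condition at $\ell$ exactly when $k\ell+\varphi_0+\varphi_1\in\pi\mathbb Z$. By Sturm's oscillation theorem,
\begin{equation}\label{floor}
N(k,U)=\Big\lfloor\frac{k\ell+\varphi_0+\varphi_1}{\pi}\Big\rfloor,\qquad \vartheta(U)=\frac{\varphi_0+\varphi_1}\pi .
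\end{equation}
Consequently
\begin{equation}\label{frac}
\cN(k,U)=\frac{k\ell}\pi-\Big\{\frac{k\ell+\varphi_0+\varphi_1}{\pi}\Big\},
\end{equation}
where the braces denote the fractional part.

As $\varphi_1\to\pi^-$, the condition at $\ell$ tends to the Dirichlet condition and the first eigenvalue tends to $-\infty$. This is the jump studied in \cite{KWZ,HLWZ}. If $k^2$ is not an eigenvalue of the limiting problem, then $N$ and $\vartheta$ both drop by one in the limit, and $\cN$ does not jump. This is the reason for the correction in (\ref{corrected}).

By (\ref{frac}), equality holds in (\ref{main1}) for the free scalar equation whenever $a^2$ or $b^2$ is an eigenvalue of the corresponding problem. If both are, then $(a+b)^2$ is an eigenvalue of the product problem, and the inequality fails when $a+b$ is replaced by any slightly smaller number. Likewise $\lambda_j^N=((j-1)\pi/\ell)^2$ and $\lambda_n^D=(n\pi/\ell)^2$, so (\ref{main3}) is an equality for all $j$ and $n$.

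\begin{remark}
The sign condition on $Q$ cannot be dropped. For a small negative constant $Q$ one has $\lambda_2^D>4\lambda_1^D>0$, which violates (\ref{main1}) with $U=V=I$ and $a^2=b^2=\lambda_1^D$.
\end{remark}

\section{An identity for three energy densities}\label{sec-identity}

Fix $a,b>0$ and a unit vector $\omega\in\mathbb R^m$, and put
\[
c=a+b,\qquad t=\omega\cdot x,\qquad \partial=\omega\cdot\nabla .
\]
For (\ref{ode}) we take $m=1$ and $\omega=1$. Given $v,w\in H^1(\Omega,\mathbb C^d)$, define
\begin{equation}\label{trial}
f=e^{ibt}v,\qquad g=e^{-iat}w,\qquad u=f+g,\qquad z=\frac fa-\frac gb .
\end{equation}
If $h$ takes values in $\mathbb C^d$, then $h\omega$ stands for $(\omega_1h,\dots,\omega_mh)$.

\begin{proposition}\label{identity}
Almost everywhere in $\Omega$,
\begin{equation}\label{id}
L_a(v)+L_b(w)-L_c(u)=\frac{ab}c\big(|R|^2+z^*Qz\big)-2\,\partial\Im(f^*g),
\end{equation}
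where
\begin{equation}\label{R}
R=\nabla z-ic\Big(\frac fa+\frac gb\Big)\omega .
\end{equation}
\end{proposition}

\begin{proof}
Every Hermitian quadratic form $H$ satisfies
\begin{equation}\label{cs}
\frac{H(F)}a+\frac{H(G)}b-\frac{H(F+G)}c=\frac{ab}c\,H\Big(\frac Fa-\frac Gb\Big).
\end{equation}
Applied to $H(y)=y^*Qy$, $F=f$ and $G=g$, this accounts for all terms in (\ref{id}) that contain $Q$. We may therefore assume that $Q=0$.

Put $p=e^{ibt}\nabla v$ and $r=e^{-iat}\nabla w$, and let $p_\omega$, $r_\omega$ be their components along $\omega$. Then
\begin{equation}\label{grad}
\nabla f=p+ibf\omega,\qquad\nabla g=r-iag\omega .
\end{equation}
We exchange the two terms of order zero, and write $\nabla u=F+G$ with
\[
F=p-iag\omega,\qquad G=r+ibf\omega .
\]
By (\ref{grad}),
\[
\frac Fa-\frac Gb=\nabla z-i\frac baf\omega-i\frac abg\omega-i(f+g)\omega=R .
\]
Hence (\ref{cs}) gives
\begin{equation}\label{step1}
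\frac{|F|^2}a+\frac{|G|^2}b=\frac{|\nabla u|^2}c+\frac{ab}c|R|^2 .
\end{equation}
On the other hand, expanding the squares,
\[
\frac{|F|^2}a+\frac{|G|^2}b=\frac{|\nabla v|^2}a+\frac{|\nabla w|^2}b+a|g|^2+b|f|^2+2\Im(p_\omega^*g+f^*r_\omega).
\]
By (\ref{grad}) again, $\partial(f^*g)=p_\omega^*g+f^*r_\omega-icf^*g$, so that
\[
\Im(p_\omega^*g+f^*r_\omega)=\partial\Im(f^*g)+c\Re(f^*g).
\]
Finally,
\[
a|g|^2+b|f|^2+2c\Re(f^*g)=c|u|^2-a|v|^2-b|w|^2 .
\]
Therefore
\begin{equation}\label{step2}
\frac{|F|^2}a+\frac{|G|^2}b=L_a(v)+L_b(w)+c|u|^2+2\,\partial\Im(f^*g).
\end{equation}
Comparing (\ref{step1}) with (\ref{step2}), we obtain (\ref{id}).
\end{proof}

\section{The addition law for Sturm-Liouville problems}\label{sec-ode}

In this section, we prove the addition law for (\ref{ode}), first for separated and then for arbitrary boundary conditions.

\begin{theorem}\label{thm-ode}
Let $U=\diag(U_0,U_1)$ and $V=\diag(V_0,V_1)$, with blocks in ${\rm U}(d)$, and let $U\circ V=\diag(U_0V_0,V_1U_1)$. Then for all $a,b>0$,
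\[
\cN(a+b,U\circ V)\geq\cN(a,U)+\cN(b,V).
\]
\end{theorem}

\begin{proof}
Suppose first that $1$ is not an eigenvalue of $U$, $V$ or $U\circ V$. All three form domains are then $H^1$. For $s=0,1$ put $S_s=C(U_s)+C(V_s)$. These matrices are invertible by Lemma \ref{cocycle}.

Integrate (\ref{id}) over $[0,\ell]$ and add the boundary terms of the three forms. At each endpoint, $f$ and $g$ differ from $v$ and $w$ by scalar factors of modulus one. These factors do not change the boundary terms, because the boundary conditions are separated. The total contribution of an endpoint is thus the left side of (\ref{schur-eq}), where $\xi$ and $\eta$ are the values of $f$ and $g$ there, with $\sigma=-1$ at $0$ and $\sigma=1$ at $\ell$. By Lemma \ref{schur} and $Q\geq0$,
\begin{equation}\label{ode-ineq}
q_{a,U}(v)+q_{b,V}(w)-q_{c,U\circ V}(u)\geq\zeta_0^*S_0\zeta_0+\zeta_1^*S_1\zeta_1 ,
\end{equation}
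where $\zeta_0,\zeta_1\in\mathbb C^d$ depend linearly on $(v,w)$.

By Lemma \ref{minmax}, there are spaces $E_a$ and $E_b$, of dimensions $N^<(a,U)$ and $N^<(b,V)$, on which $q_{a,U}$ and $q_{b,V}$ are negative definite. Let $E$ consist of the pairs $(v,w)\in E_a\oplus E_b$ for which $\zeta_s$ lies in the positive spectral subspace of $S_s$ for $s=0,1$. By (\ref{index}), the codimension of $E$ is at most
\[
\ind S_0+\ind S_1=\vartheta(U)+\vartheta(V)-\vartheta(U\circ V).
\]
For a non-zero pair in $E$, (\ref{ode-ineq}) gives $q_{c,U\circ V}(u)<0$. In particular $u\neq0$, so the linear map $(v,w)\mapsto u$ is injective on $E$. Lemma \ref{minmax} now yields
\begin{equation}\label{strict-count}
N^<(c,U\circ V)-\vartheta(U\circ V)\geq N^<(a,U)-\vartheta(U)+N^<(b,V)-\vartheta(V).
\end{equation}

Now let $U$ and $V$ be arbitrary. For small $\varepsilon>0$, none of $e^{i\varepsilon}U$, $e^{i\varepsilon}V$ and $e^{2i\varepsilon}(U\circ V)$ has the eigenvalue $1$. Apply (\ref{strict-count}) to these matrices, with the frequencies $a+\varepsilon$, $b+\varepsilon$ and $c+2\varepsilon$. By Lemma \ref{right}, the three counting functions are equal to $N(a,U)$, $N(b,V)$ and $N(c,U\circ V)$ for small $\varepsilon$. The three values of $\vartheta$ converge to the unperturbed ones as $\varepsilon\to0^+$, and the theorem follows.
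\end{proof}

The Dirichlet condition is $U=I$, with $\vartheta=0$, and the Neumann condition is $U=-I$, with $\vartheta=d$. The products $(-I)\circ I=-I$ and $(-I)\circ(-I)=I$ give the following inequalities.

\begin{corollary}
For the equation (\ref{ode}) and all $j,n\geq1$,
\[
\sqrt{\lambda^N_{j+n}}\leq\sqrt{\lambda^N_{j}}+\sqrt{\lambda^D_{n}},
\]
and, if $j+n>2d$,
\[
\sqrt{\lambda^D_{j+n-2d}}\leq\sqrt{\lambda^N_{j}}+\sqrt{\lambda^N_{n}} .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-ode} with $a$ and $b$ larger than the two square roots on the right, and let them decrease to these square roots.
\end{proof}

Next we allow the boundary condition to couple the two endpoints.

\begin{theorem}\label{thm-coupled}
For all $U,V,W\in{\rm U}(2d)$ and $k_1,k_2,k_3>0$,
\[
\cN(k_1+k_2+k_3,UVW)\geq\cN(k_1,U)+\cN(k_2,V)+\cN(k_3,W)-d .
\]
The constant $d$ cannot be decreased.
\end{theorem}

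\begin{proof}
Fold the interval by putting $\tilde y(t)=(y(t),y(\ell-t))$ for $0\leq t\leq\ell/2$. This turns (\ref{ode}) into a $2d$-dimensional equation with the non-negative potential $\diag(Q(t),Q(\ell-t))$. The condition (\ref{bc-ode}) becomes the condition with matrix $U$ at $t=0$.

At $t=\ell/2$ the two halves of $\tilde y$ are equal and their derivatives add up to zero. For every $k$, this is the condition with matrix
\[
J=-\begin{pmatrix}0&I_d\\I_d&0\end{pmatrix},\qquad J^3=J,\qquad\vartheta(J)=\frac d2 .
\]
So the folded problem has the separated boundary condition $\diag(U,J)$, and its corrected counting function is $\cN(k,U)-d/2$. Two applications of Theorem \ref{thm-ode} give the inequality.

For $Q=0$ and the periodic condition $U=J$, we have $N(k,J)=d+2d\lfloor k\ell/2\pi\rfloor$. Equality therefore holds when $U=V=W=J$ and $k_1,k_2,k_3$ are multiples of $2\pi/\ell$.
\end{proof}

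\section{The addition law on Euclidean domains}\label{sec-pde}

We now turn to (\ref{pde}). For an arbitrary non-empty open set $\Omega$, put
\[
\lambda_n^N=\inf_{\dim E=n}\ \max_{0\neq y\in E}\frac{\int_\Omega(|\nabla y|^2+Q|y|^2)\,dx}{\int_\Omega|y|^2\,dx},
\]
where $E$ runs through the subspaces of $H^1(\Omega)$. Define $\lambda_n^D$ in the same way with $H_0^1(\Omega)$. When the spectrum is discrete, these numbers are the eigenvalues.

\begin{theorem}\label{thm-open}
For every non-empty open set $\Omega\subset\mathbb R^m$ and all $j,n\geq1$,
\[
\sqrt{\lambda^N_{j+n}}\leq\sqrt{\lambda^N_{j}}+\sqrt{\lambda^D_{n}} .
\]
The inequality is strict if $m\geq2$ and $\Omega$ is a bounded connected Lipschitz domain.
\end{theorem}

\begin{proof}
Let $v\in H^1(\Omega)$ and $w\in H^1_0(\Omega)$, and use the notation (\ref{trial}). Then $f\in H^1(\Omega)$ and $g\in H^1_0(\Omega)$. Approximating $g$ by functions in $C_c^\infty(\Omega)$, we find that $\int_\Omega\partial(\bar fg)\,dx=0$. Hence (\ref{id}) gives
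\begin{equation}\label{open-ineq}
\int_\Omega L_c(u)\,dx+\frac{ab}c\int_\Omega|R|^2\,dx\leq\int_\Omega L_a(v)\,dx+\int_\Omega L_b(w)\,dx .
\end{equation}

Take $a,b>0$ with $a^2>\lambda_j^N$ and $b^2>\lambda_n^D$. There are subspaces $E_a\subset H^1(\Omega)$ and $E_b\subset H_0^1(\Omega)$, of dimensions $j$ and $n$, on which $\int L_a$ and $\int L_b$ are negative definite. By (\ref{open-ineq}), $\int L_c(u)<0$ for every non-zero pair $(v,w)\in E_a\oplus E_b$. The functions $u$ therefore form a subspace of $H^1(\Omega)$ of dimension $j+n$, on which the Rayleigh quotient is less than $c^2$. Thus $\lambda^N_{j+n}<(a+b)^2$, and the first assertion follows.

We turn to strictness. If $\lambda_j^N=0$, then $j=1$ and $Q=0$. In this case the assertion is Filonov's theorem \cite{Filonov}, which states that $\lambda_{n+1}^N<\lambda_n^D$ for $m\geq2$ on every domain of finite measure with compact embedding $H^1\subset L^2$.

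Otherwise take $a^2=\lambda_j^N$ and $b^2=\lambda_n^D$. Let $E_a$ and $E_b$ be spanned by the first $j$ Neumann and the first $n$ Dirichlet eigenfunctions.

\medskip
{\bf Claim}: If $(v,w)\in E_a\oplus E_b$ and $\int L_c(u)\geq0$, then $\int L_c(u)=0$, $w=0$, and $u=\kappa e^{ict}$ for a constant $\kappa$.
\medskip

Indeed, the right side of (\ref{open-ineq}) is non-positive, so $\int L_c(u)=0$ and $R=0$. Let $\partial'$ be the derivative in any direction orthogonal to $\omega$. By (\ref{R}),
\[
\partial'z=0,\qquad\partial z=ic\Big(z+\frac{2g}b\Big).
\]
Applying $\partial'$ to the second equation in the sense of distributions, we get $\partial'g=0$. The extension of $g$ by zero belongs to $H^1(\mathbb R^m)$ and is constant in one direction, so $g=0$. Then $z=u/a$, and $R=0$ becomes $\nabla u=icu\,\omega$. This proves the claim.

By the claim, $u=0$ implies $(v,w)=0$. So the functions $u$ again form a space of dimension $j+n$. Suppose that $\lambda_{j+n}^N=c^2$, and choose $u\neq0$ in this space orthogonal to the first $j+n-1$ Neumann eigenfunctions. Then $\int L_c(u)\geq0$. By the claim, equality holds, so $u$ is a Neumann eigenfunction for $c^2$, and $u=\kappa e^{ict}$ with $\kappa\neq0$. Testing the eigenvalue equation with $h=te^{ict}$ gives
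\[
0=\int_\Omega\big(\nabla\bar h\cdot\nabla u+(Q-c^2)\bar hu\big)\,dx=\kappa\Big(ic|\Omega|+\int_\Omega Qt\,dx\Big).
\]
This is impossible, since the last integral is real.
\end{proof}

\begin{remark}
By Weyl's law on a smooth bounded domain, neither term on the right of (\ref{main3}) can be multiplied by a constant less than $1$, in any dimension. To see this, let one index tend to infinity while the other stays fixed.
\end{remark}

\begin{theorem}\label{thm-robin}
Let $\Omega\subset\mathbb R^m$ be a bounded Lipschitz domain, and let $\varphi$ and $\psi$ be angles with $\sup(\varphi+\psi)<\pi$. Then for all $a,b>0$,
\[
N(a+b,\varphi+\psi)\geq N(a,\varphi)+N(b,\psi).
\]
\end{theorem}

\begin{proof}
Let $v\in D_\varphi$ and $w\in D_\psi$. Apply Lemma \ref{angles} to the traces of $f$ and $g$, with $\sigma=\omega\cdot\nu$. Almost everywhere on $\partial\Omega$ we get
\begin{equation}\label{bdry}
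\cot(\varphi+\psi)\,|u|^2\leq\cot\varphi\,|v|^2+\cot\psi\,|w|^2-2(\omega\cdot\nu)\Im(\bar fg).
\end{equation}
The right side is integrable, $\cot(\varphi+\psi)$ is bounded from below, and $u=0$ where $\varphi+\psi=0$. Hence $u\in D_{\varphi+\psi}$. By (\ref{id}) and the divergence theorem,
\[
\int_\Omega L_c(u)\,dx\leq\int_\Omega\big(L_a(v)+L_b(w)\big)\,dx+2\int_{\partial\Omega}(\omega\cdot\nu)\Im(\bar fg)\,dS .
\]
Adding the integral of (\ref{bdry}), we obtain
\[
q_{c,\varphi+\psi}(u)\leq q_{a,\varphi}(v)+q_{b,\psi}(w).
\]
As before, $(v,w)\mapsto u$ maps the direct sum of two negative definite subspaces injectively onto a negative definite subspace. Thus
\[
N^<(a+b,\varphi+\psi)\geq N^<(a,\varphi)+N^<(b,\psi).
\]
It remains to replace $a$ and $b$ by $a+\varepsilon$ and $b+\varepsilon$, and to use Lemma \ref{right}.
\end{proof}

\begin{remark}
On the part of $\partial\Omega$ where $\omega\cdot\nu=0$, the last term of (\ref{bdry}) vanishes. There the proof also permits the Neumann condition in all three problems. In this form the law is sharp in every dimension. Indeed, take $Q=0$ on a sufficiently thin cylinder with axis $\omega$, with the Neumann condition on its side and constant angles on its ends. The three counting functions are then given by (\ref{floor}).
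\end{remark}

\section{Comparison of eigenvalues}\label{sec-comp}

In this section, $\Omega$ is a bounded Lipschitz domain. For a measurable function $\beta:\partial\Omega\to(-\infty,+\infty]$ which is bounded from below, $\lambda_n(\beta)$ denotes the $n$-th eigenvalue of (\ref{pde}) with $\partial_\nu y+\beta y=0$. The value $+\infty$ means that the trace vanishes, as in the definition of $D_\varphi$. We take $\arccot$ with values in $[0,\pi)$, so that
\begin{equation}\label{dict}
\lambda_n(\beta)\leq k^2\iff N\big(k,\arccot(\beta/k)\big)\geq n .
\end{equation}

The first result bounds all the gaps of a Neumann, Robin or mixed spectrum at once.

\begin{corollary}\label{windows}
Let $\beta\geq0$. Then for all $j,n\geq1$,
\[
\sqrt{\lambda_{j+n}(\beta)}\leq\sqrt{\lambda_j(\beta)}+\sqrt{\lambda_n^D}.
\]
Consequently, for each $s\geq\sqrt{\lambda_1(\beta)}$, the interval $\big(s,s+\sqrt{\lambda_n^D}\,\big]$ contains at least $n$ of the numbers $\sqrt{\lambda_i(\beta)}$, counted with multiplicity.
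\end{corollary}

\begin{proof}
Take $a>\sqrt{\lambda_j(\beta)}$, $b=\sqrt{\lambda_n^D}$, $\varphi=\arccot(\beta/(a+b))$ and $\psi=0$. Since $a\cot\varphi\leq\beta$, we have $N(a,\varphi)\geq j$. Theorem \ref{thm-robin} and (\ref{dict}) give $\lambda_{j+n}(\beta)\leq(a+b)^2$. For the last assertion, take the largest $j$ with $\lambda_j(\beta)\leq s^2$.
\end{proof}

For example, let $Q=0$ and suppose that $\Omega$ contains a ball of radius $\rho$. Then
\[
\sqrt{\lambda^N_{j+1}}-\sqrt{\lambda^N_j}\leq\sqrt{\lambda_1^D}\leq\frac{z_m}\rho\qquad\text{for all }j,
\]
where $z_m$ is the first positive zero of the Bessel function $J_{m/2-1}$. So one large gap, anywhere among the Neumann frequencies, forces the domain to be thin.

The Neumann angle $\pi/2$ can also be divided between two parts of the boundary.

\begin{corollary}
Let $\partial\Omega$ be the disjoint union of measurable sets $\Gamma$ and $\Gamma'$. Let $\lambda_n^\Gamma$ be the eigenvalues with the Dirichlet condition on $\Gamma$ and the Neumann condition on $\Gamma'$, and let $\lambda_n^{\Gamma'}$ be those with the two conditions interchanged. Then
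\[
\sqrt{\lambda^N_{j+n}}\leq\sqrt{\lambda_j^\Gamma}+\sqrt{\lambda_n^{\Gamma'}},\qquad j,n\geq1 .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-robin} with $\varphi=0$ on $\Gamma$, $\varphi=\pi/2$ on $\Gamma'$, and $\psi=\pi/2-\varphi$.
\end{proof}

For constant coefficients, the addition of angles takes the following explicit form.

\begin{corollary}
Let $\alpha$ and $\beta$ be positive constants, $a=\sqrt{\lambda_j(\alpha)}$ and $b=\sqrt{\lambda_n(\beta)}$. Then
\[
\lambda_{j+n}\Big((a+b)\,\frac{\alpha\beta-ab}{\alpha b+\beta a}\Big)\leq(a+b)^2 .
\]
In particular,
\[
\lambda_{2n}\Big(\beta-\frac{\lambda_n(\beta)}\beta\Big)\leq4\lambda_n(\beta).
\]
For $Q=0$ on an interval, these are equalities for all $\alpha,\beta,j$ and $n$.
\end{corollary}

\begin{proof}
Take $\varphi=\arccot(\alpha/a)$ and $\psi=\arccot(\beta/b)$, which lie in $(0,\pi/2)$. Then $\cot(\varphi+\psi)=(\alpha\beta-ab)/(\alpha b+\beta a)$, and the inequality follows from Theorem \ref{thm-robin} and (\ref{dict}). On an interval, $a\ell+2\varphi=j\pi$ and $b\ell+2\psi=n\pi$. Adding these two equations and using (\ref{floor}), we get equality.
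\end{proof}

Finally, we obtain a form of (\ref{friedlander}) with no sign condition on the Robin coefficient.

\begin{theorem}
Let $Q=0$ and let $\beta\in L^\infty(\partial\Omega)$ be real. Put $\beta_*=|\Omega|^{-1}\int_{\partial\Omega}\beta\,dS$. Then
\[
\lambda_{n+1}(\beta)\leq\lambda_n^D+2\max\{\beta_*,0\},\qquad n\geq1 .
\]
For intervals the factor $2$ cannot be decreased.
\end{theorem}

\begin{proof}
Put $b=\sqrt{\lambda_n^D}$, and let $B>\max\{\beta_*,0\}$. Choose $a>0$ such that $ac=B$, where $c=a+b$, and let $\varphi=\arccot(\beta/c)$. The constant function satisfies
\[
q_{a,\varphi}(1)=-a|\Omega|+\frac{\beta_*|\Omega|}c<0,
\]
so $N(a,\varphi)\geq1$. Theorem \ref{thm-robin} with $\psi=0$ gives
\[
\lambda_{n+1}(\beta)\leq c^2=b^2+a(b+c)\leq b^2+2ac=\lambda_n^D+2B .
\]
Now let $B$ decrease to $\max\{\beta_*,0\}$.

On $(0,\ell)$ with constant $\beta>0$, we have $\beta_*=2\beta/\ell$. By (\ref{floor}), the number $s=\sqrt{\lambda_{n+1}(\beta)}$ solves $s\ell=n\pi+2\arctan(\beta/s)$. Hence $\lambda_{n+1}(\beta)-\lambda_n^D\to4\beta/\ell=2\beta_*$ as $n\to\infty$.
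\end{proof}

\begin{remark}
For $\beta_*\leq0$ the inequality follows from Filonov's argument; see \cite{GM}. For a constant $\beta>0$ on a piecewise smooth planar domain, $2\beta_*$ is also the limiting mean of the differences $\lambda_n(\beta)-\lambda_n^N$, found by Rudnick, Wigman and Yesha \cite{RWY}.
\end{remark}

\end{document}
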